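\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{asum}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Ra}{\mathbb R}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\un}{\mathds 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\hh}{\mathbf h}
\newcommand{\nn}{\mathbf n}
\newcommand{\qq}{\mathsf q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
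\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Fast decay of waves]{Fast decay of waves on asymptotically Euclidean backgrounds: long range examples and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouclet and Burq asked whether, in odd dimensions, the local energy of waves can decay faster than any power of time for a long range perturbation of the flat metric. We show that the answer changes at the decay rate $|x|^{-3/2}$. In every odd dimension $n\ge3$ and for every $0<\rho<3/2$, we construct a metric with this property whose decay exponent, measured by the curvature, is exactly $\rho$. This range is sharp. In dimension three and for $\rho>3/2$, with or without an obstacle, we prove that low frequency waves decay that fast if and only if the operator is flat to infinite order at infinity.
\end{abstract}
\maketitle

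\section{Introduction}

The aim of this paper is to find out which long range perturbations of the Euclidean metric retain the fast local decay of free waves in odd dimensions. We start from the flat model. If $n\ge3$ is odd and $B\subset\Ra^n$ is a ball, the strong Huygens principle gives
\begin{equation}\label{huy}
\un_B\cos(t|D|)\un_B=\un_B\frac{\sin (t|D|)}{|D|}\un_B=0,\qquad |t|>\operatorname{diam}B .
\end{equation}
For compactly supported non-trapping perturbations, \eqref{huy} survives as an exponential decay \cite{LP}. If the perturbation is a symbol of order $-\rho$, Bony and H\"afner \cite{BH} proved a decay $t^{-a}$ for $0\le a<\rho-2$, and for $0\le a<\rho-1$ if $n=3$. Rapidly decreasing perturbations thus give a decay $t^{-\infty}$. For arbitrary $\rho>0$, Bouclet and Burq \cite{BB} obtained the rates $t^{-n}$ and $t^{1-n}$ for the two operators in \eqref{huy}, which are optimal in even dimensions. They left open the problem of proving or disproving a fast decay for long range perturbations in odd dimensions.

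Much is known about polynomial tails. In dimension three, Price's $t^{-3}$ law is due to Tataru \cite{Ta}, and its leading term was computed by Hintz \cite{Hi}. Morgan \cite{Mo} and Morgan--Wunsch \cite{MW} proved bounds $t^{-2-\rho+0}$ for $\rho>1$. In all odd dimensions, Fahs and Royer \cite{FR} improved the rates of \cite{BB}, and Luk and Oh \cite{LO} computed the leading tail for coefficients having an expansion at infinity. Such computations exclude fast decay when a certain coefficient does not vanish. This coefficient may vanish, already for radial potentials \cite{CLSY}; Bizo\'n, Chmaj and Rostworowski \cite{BCR} then find a tail in the second Born approximation. All this suggests that a perturbation which is not rapidly decreasing always leaves a polynomial tail. To our knowledge, neither a general proof nor a counterexample was available. We shall give a counterexample below the exponent $3/2$ and, in dimension three, a proof above it.

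Throughout the paper $n\ge3$ is odd, and $\Omega$ is $\Ra^n$ or the connected exterior of a smooth compact obstacle. We write $f\in S^a$ if $\partial^\alpha f=O(\scal x^{a-|\alpha|})$ for all $\alpha$. Our operators are those of \cite{BB}.

\begin{asum}\label{as}
$P$ is the Dirichlet realization on $L^2(\Omega,\mu dx)$ of $-\mu^{-1}\sum\partial_j\mu g^{jk}\partial_k$, where $g$ is a smooth Riemannian metric, $\mu>0$, and $g^{jk}-\delta_{jk}$ and $\mu-1$ belong to $S^{-\rho}$ for some $\rho>0$.
\end{asum}

The exponent $\rho$ depends on the coordinates, so we replace it by an invariant. With $w=\mu/\sqrt{\det g}$, the operator $P$ is conjugate to $-\Delta_g+\mathcal V$, where $\mathcal V=w^{-1/2}\Delta_gw^{1/2}$. For a Laplace--Beltrami operator, $\mathcal V=0$. We set
$$\rho_*=\sup\big\{a\ :\ |\Riem(g)|+|\mathcal V|=O(\scal x^{-2-a})\big\}\in[\rho,\infty].$$
Fix $F\in C_0^\infty(\Ra)$ equal to $1$ near $0$, and let $W(t)=F(P)\sin(t\sqrt P)/\sqrt P$.

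\begin{defi}
$P$ has \emph{fast decay} if $\|\un_BW(t)\un_B\|_{L^2\to L^2}=O(\scal t^{-\infty})$ for every ball $B$.
\end{defi}

This does not depend on $F$, by Lemma~\ref{mourre} below. Our first result provides long range metrics without any polynomial tail.

\begin{theo}\label{flex}
Let $n\ge3$ be odd and $0<\rho<\frac32$. There is a non-trapping metric $g$ on $\Ra^n$ such that
$$g^{jk}-\delta_{jk}\in S^{-\rho'}\ \text{ for all }\rho'<\rho,\qquad \sup_x|x|^{2+\rho}|\Riem(g)|=\infty,$$
and such that, for $P=-\Delta_g$, all $\chi\in C_0^\infty(\Ra^n)$ and all $N$,
$$\big\|\chi\cos(t\sqrt P)\chi\big\|_{L^2\to L^2}+\Big\|\chi\frac{\sin (t\sqrt P)}{\sqrt P}\chi\Big\|_{L^2\to H^1}\lesssim\scal t^{-N}.$$
\end{theo}

Here $\rho_*=\rho$, so no change of coordinates improves the decay of the metric. Above $3/2$ the situation is rigid.

\begin{theo}\label{rig3}
Let $n=3$ and let $P$ satisfy Assumption~\ref{as}, with $\rho_*>\frac32$. Then $P$ has fast decay if and only if $\rho_*=\infty$, that is, if and only if $\Riem(g)$ and $\mathcal V$ are rapidly decreasing.
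\end{theo}

No symmetry, sign condition or asymptotic expansion is assumed. The next result shows that the number $3/2$ in Theorem~\ref{flex} cannot be increased in any dimension.

\begin{theo}\label{rign}
Let $n\ge3$ be odd and let $P$ satisfy Assumption~\ref{as}. If $\rho_*=\infty$, then $P$ has fast decay. If $\frac32<\rho_*<\infty$ and $2\rho_*$ is not an integer, it does not.
\end{theo}

The first assertion is essentially contained in \cite{BH}. We leave open the endpoint $\rho_*=3/2$ and, for $n\ge5$, the larger values with $2\rho_*\in\mathbb N$.

The threshold has a simple origin. At second order, an oscillating perturbation of size $r^{-\rho}$ acts on long waves as a differential operator whose fourth order part has a sign and has coefficients of size $r^{2-2\rho}$. When $\rho>3/2$, these are integrable along straight lines and the sign is an obstruction. When $\rho<3/2$, this part can be a commutator with $\Delta$, and a conjugation removes it.

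Several ideas come from elsewhere. Higher order effective operators, and the sign of the fourth order one, are known in periodic homogenization \cite{SS,COV}. Prescribing a tensor by squares of amplitudes of oscillations goes back to Nash \cite{Na}. Differential intertwiners are the classical source of Huygens operators \cite{LS}. The combinations of partial waves used in Section~\ref{s6} are close in spirit to the null constraints of effective field theory \cite{CV}.

The paper is organized as follows. In Section~\ref{s2} we give a criterion for fast decay. In Section~\ref{s3} we average oscillating metrics, and in Section~\ref{s4} we prove Theorem~\ref{flex}. In Section~\ref{s5} we draw the first order consequences of fast decay. Second order terms are studied in Section~\ref{s6}, where Theorem~\ref{rign} is proved, and in Section~\ref{s7}, which treats integer exponents in dimension three. An algebraic lemma is postponed to Appendix~\ref{app}.

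\section{A criterion for fast decay}\label{s2}

We write $x=r\omega$ and $\chi_R=\chi(r/R)$, where $\chi$ is now a smooth nondecreasing function equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Let $(Y_p)$ be a real orthonormal basis of spherical harmonics. The degree of $Y_p$ is $\ell$, and $\nu=\ell+\frac n2-1$; similarly $\ell',\nu'$ go with $p'$. For $\re\kappa>0$ we put $[\kappa]=|\kappa|/\re\kappa$. The free multipoles
\begin{equation}\label{mult}
\psi^0_p=\kappa^\nu r^{1-\frac n2}K_\nu(\kappa r)Y_p=r^{2-n-\ell}e^{-\kappa r}\pi_\ell(\kappa r)Y_p
\end{equation}
solve $(-\Delta+\kappa^2)\psi_p^0=0$ for $x\ne0$. Since $n$ is odd, $\pi_\ell$ is a polynomial, and $\pi_\ell(0)\neq0$. We work on $L^2(dx)$ with $H=\mu^{1/2}P\mu^{-1/2}=-\dv G\nabla+V$, and set $\cR(\kappa)=(H+\kappa^2)^{-1}$.

We need the following estimate, for all $N$, for $0<\lambda\le\lambda_0$ and for $\beta$ in a bounded subset of $C_0^\infty(0,\infty)$:
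\begin{equation}\label{con}
\big\|\un_B\,\beta(\sqrt H/\lambda)e^{it\sqrt H}\un_B\big\|\le C_N\scal{\lambda t}^{-N}.
\end{equation}

\begin{lemm}\label{mourre}
The estimate \eqref{con} holds under Assumption~\ref{as}. It also holds uniformly for a family of smooth operators $H=-\dv G\nabla$ on $\Ra^n$ which coincide near $\overline B$, if $|G-I|+|x\cdot\nabla G|\le\frac1{10}$ and each $(x\cdot\nabla)^jG$ is uniformly bounded.
\end{lemm}

\begin{proof}
By \cite[Theorem 1.2]{BB}, the $j$-th derivative of the localized spectral density at energy $E$ is $O(E^{n/2-1-j})$. Integration by parts gives the first claim.

For the second, let $A$ generate the dilations. As forms, $i[H,A]\ge H$, and the iterated commutators are bounded by multiples of $H$. Hence $Y=(1+H/\lambda^2)^{-1}$ has uniformly bounded iterated commutators with $A$, and $-i[Y,A]\ge Y(1-Y)$. By \cite{JMP}, the spectral density of $Y$ between vectors in the domain of a high power of $A$ is bounded in $C^N$ on compact subsets of $(0,1)$. Uniformity follows by applying this to direct sums of such operators. Finally, a local parametrix writes $f\in L^2(B)$ as $(H+1)^jf_1+f_2$, with $f_1,f_2\in H^{2j}$ supported near $\overline B$, and $(H+1)^j$ is absorbed in $\beta$.
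\end{proof}

\begin{prop}\label{crit}
Let $K\ge1$ be an integer and $c>0$. Assume \eqref{con}, $(Hu,u)\gtrsim\|\nabla u\|^2$ and $|G-I|+\scal x^2|V|\lesssim\scal x^{-c}$. Assume that for $\ell\le K$ there are functions $\psi_p$, vanishing near the origin and the obstacle, such that $e^{\kappa r}\psi_p$ is a polynomial in $\kappa$ with coefficients polynomially bounded in $C^1$, and
\begin{gather*}
|\partial^\alpha(\psi_p-\psi_p^0)|_{\kappa=0}\lesssim r^{2-n-\ell-c-|\alpha|}\qquad(|\alpha|\le1,\ r\ge1),\\
f_p(\kappa):=(H+\kappa^2)\psi_p=e^{-\kappa r}\sum_{\rm finite}(\kappa r)^jf_{p,j}(x),\qquad|f_{p,j}|\lesssim\scal x^{-n-K}.
\end{gather*}
Then $\|\un_BW(t)\un_B\|\lesssim\scal t^{1-K}$. The estimate is uniform in any family for which the assumptions are uniform.
\end{prop}

\begin{proof}
Let $\mathcal Y_b$ be the space of $u$ satisfying the boundary condition, with $\scal x^{b-1}u$ and $\scal x^b\nabla u$ in $L^2$. Let $\mathcal X_b$ be the dual of $\mathcal Y_{-b}$, so that $\mathcal Y_b\subset\mathcal X_{b-2}$. By Hardy's inequality, $H:\mathcal Y_0\to\mathcal X_0$ is invertible. Considering $\re\bar\kappa((H+\kappa^2)u,u)$, we get $\|\cR(\kappa)\|_{\mathcal X_0\to\mathcal Y_0}\lesssim[\kappa]$.

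Let $f\in\mathcal X_b$, with $b\le K$ a positive integer. Recall the weighted theory of $\Delta$ \cite{Mc}: if $u\in\mathcal Y_a$ and $\Delta u\in\mathcal X_{a'}$, where $0\le a<a'$ are not in $\frac12+\mathbb Z$, then near infinity and modulo $\mathcal Y_{a'}$, $u$ is a combination of the $\psi_p^0|_{\kappa=0}$ with $a<\nu<a'$. If $a'\le a+c$, we may replace $\Delta$ by $H$ and $\psi_p^0$ by $\psi_p$ in this statement. Applying it repeatedly to $H^{-1}f$, we find
$$f=Hv+\sum c_pf_p(0),\qquad \|v\|_{\mathcal Y_b}+\sum|c_p|\lesssim\|f\|_{\mathcal X_b}.$$
Consequently
$$\cR(\kappa)f=v+\sum c_p\psi_p(\kappa)-\cR(\kappa)\Big(\kappa^2v+\sum c_p\big(f_p(\kappa)-f_p(0)\big)\Big).$$
The $j$-th Taylor coefficient of $f_p$ lies in $\mathcal X_{K-j}$, and the remainder of order $b$ is $O([\kappa]^C|\kappa|^b)$ in $\mathcal X_0$. By induction on $b$, the cases $b=0,1$ being clear, $\un_B\cR(\kappa)f$ is a polynomial plus $O([\kappa]^C|\kappa|^{b-1})$ for $|\kappa|\le1$. We take $b=K$ and $f\in L^2(B)$. After truncating the polynomial, the estimate holds for all $\re\kappa>0$.

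Let $t\ge1$, $\tau=t^{1-\epsilon}$ and $\Gamma(\sigma)=\exp(-\sigma^{2M})$. The operator $\Gamma(\tau\sqrt H)\sin(t\sqrt H)/\sqrt H$ is a time convolution of the propagator, to which negative times contribute $O(t^{-\infty})$. Positive times contribute
$$\frac1{2\pi i}\int_{\re\kappa=1/t}e^{\kappa t}\,\Gamma(i\tau\kappa)\cR(\kappa)\,d\kappa .$$
After localization, the polynomial gives $O(t^{-\infty})$. The remainder gives $O(t^{C\epsilon}\tau^{-K})$, which is $O(t^{1-K})$ for $\epsilon$ small. It remains to replace $\Gamma(\tau\sigma)$ by $F(\sigma^2)$. Their difference is $O(t^{-\epsilon M})$ for $\sigma\le t^{\epsilon/2-1}$, and is negligible outside the support of $F$. In between we use a dyadic decomposition and \eqref{con}. Taking $M$ large completes the proof.
\end{proof}

\section{Oscillating metrics}\label{s3}

In this section and the next, $0<\rho<3/2$ and $s=2\rho$. We split covectors as $\xi=\xi_r\omega+\xi_t$. Let $\mathcal P_j(\omega)$ be the space of homogeneous polynomials of degree $2j$ in $\xi$ which have degree at most $4$ in $\xi_r$.

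A \emph{polarization} at $\omega$ is a pair $(q,\hh)$ with $0\ne q\perp\omega$ and $\hh=\hh^\perp-(\tr\hh^\perp)\hat q\otimes\hat q$, where $\hat q=q/|q|$ and $\hh^\perp\neq0$ is a symmetric form on $q^\perp$. Expanding at $\xi=0$, we have
\begin{equation}\label{sig}
\sum_\pm\frac{\hh(\xi,\xi\pm q)^2}{|q|^2\pm2q\cdot\xi}-|\hh\xi|^2=\sum_{j\ge1}\sigma_j(q,\hh),
\end{equation}
where $\sigma_1=2\hh(\xi,\hat q)^2-|\hh\xi|^2$ and, for $j\ge2$,
$$\sigma_j=2\cdot4^{j-2}|q|^{2-2j}(\hat q\cdot\xi)^{2j-4}\big(\hh^\perp(\xi,\xi)+(\tr\hh^\perp)(\hat q\cdot\xi)^2\big)^2\in\mathcal P_j(\omega).$$
For $j\ge2$ we also set
$$\mathfrak a_j(s')=|\xi_t|^{2j-4}\Big((3-s')\xi_r^4+\big(3+(3-s)(1-s')\big)\xi_r^2|\xi_t|^2+(3-s)|\xi_t|^4\Big).$$
The next lemma is the only place where $s<3$ is used. It is proved in Appendix~\ref{app}.

\begin{lemm}\label{cone}
For each $j\ge1$ there is a finite family $(\zeta_\iota,\phi_\iota,\hh_\iota)_{\iota\in I_j}$ of smooth functions on the sphere, with $(\nabla\phi_\iota,\hh_\iota)$ a polarization on the support of $\zeta_\iota$, such that the polynomials $\sigma_\iota=\zeta_\iota^2\sigma_j(\nabla\phi_\iota,\hh_\iota)$ have the following properties.
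\begin{enumerate}
\item They span $\mathcal P_j(\omega)$ at each $\omega$ (modulo traceless forms if $j=1$).
\item There are $\eta_j>0$ and smooth functions $a^*_\iota(\omega,s')>0$, defined for $|s'-s|\le\eta_j$, such that $\sum(a_\iota^*)^2\sigma_\iota$ equals $\mathfrak a_j(s')$ if $j\geq2$, and is traceless if $j=1$.
\end{enumerate}
\end{lemm}

Take a dyadic partition of unity $\sum_l\zeta(2^{-l}r)^2=1$, with $\zeta$ supported in $(\frac12,2)$. We split each index $\iota$ in two, multiplying $\zeta_\iota$ by the sum of the $\zeta(2^{-l}r)$ over even or over odd $l$. Properties (1) and (2) persist, uniformly in $r$. Let
$$m(r)=\exp\int_1^r\delta(r')\frac{dr'}{r'},\qquad \gamma_j=2j-2^{2-j},\qquad w_j=r^{2j-2-s}m^{-\gamma_j},$$
where $\delta\in S^0$ is nonincreasing and $0<\inf\delta\le\delta\le\rho/100$. For $\iota\in I_j$ choose $\theta_\iota\in(1+2^{-j},1+2^{1-j})$. We require all the $\theta_\iota$ to be distinct, and likewise all the numbers $(j+1)\theta_\iota-\gamma_j/2$. Since $\gamma$ is concave and $\gamma_{j+1}-\gamma_j<2\theta_\iota<\gamma_j-\gamma_{j-1}$,
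\begin{equation}\label{conc}
\gamma_j+2(j'-j)\theta_\iota>\gamma_{j'}\qquad(\iota\in I_j,\ j'\ne j).
\end{equation}
On the $l$-th shell of the support of $\zeta_\iota$, we set $\lambda_\iota=m(2^l)^{\theta_\iota}$ and $\varepsilon_\iota=r^{-\rho}m^{-\gamma_j/2}\lambda_\iota^{j-1}$. Thus $\lambda_\iota$ is locally constant, and $\varepsilon_\iota\lesssim r^{-\rho}$ by \eqref{conc} with $j'=1$.

Fix a number $N$ of layers. Our unknown $u$ has components in $S^0$: a traceless symmetric matrix $h^0$, real functions $a_\iota$ for $\iota\in I_1\cup\dots\cup I_N$, and real homogeneous polynomials $\beta_j(x,\xi)$ of degree $2j-1$ for $2\le j\le N$. Layer $j$ consists of $(a_\iota)_{\iota\in I_j}$ and of $\beta_j$, or $h^0$ if $j=1$. We put
\begin{equation}\label{ans}
h=r^{-s}h^0+2\sum_\iota\varepsilon_\iota a_\iota\zeta_\iota\hh_\iota\cos\big(\lambda_\iota\phi_\iota(\omega)\big),\qquad P=-\dv e^h\nabla .
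\end{equation}
As $\tr h=0$, we have $P=-\Delta_g$ for $g=e^{-h}$. Note that $x\cdot\nabla$ does not act on the phases.

We also allow a rotation invariant remainder. For $3\le j\le N$, let $z_j$ be $|\xi_t|^{2j-4}$ times a combination of $\xi_r^4$, $\xi_r^2|\xi_t|^2$, $|\xi_t|^4$ with radial coefficients in $S^0$, and let $z_2=0$. For a symmetric tensor $e$ of rank $2j$, identified with a polynomial, write $\Op(e)=D^jeD^j$, with full contraction. Set
\begin{equation}\label{Z}
Z=-\sum_{j=3}^N\Op\Big(\frac{w_jz_j}{|r\xi_t|^{2j-4}}\Big)\prod_{\ell=0}^{j-3}\big(-\Delta_{\mathbb S^{n-1}}-\ell(\ell+n-2)\big).
\end{equation}
Its $j$-th term is symmetric, has principal symbol $-w_jz_j$, and annihilates the harmonics of degree at most $j-3$. Finally, let $\mathcal L_j\beta=w_j^{-1}\xi\cdot\nabla_x(rw_j\beta)$ and
\begin{equation}\label{M}
\cM_1(u)=\sum_{I_1}a_\iota^2\sigma_\iota-h^0,\qquad \cM_j(u)=\sum_{I_j}a_\iota^2\sigma_\iota-\mathcal L_j\beta_j-z_j .
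\end{equation}

\begin{prop}\label{av}
Given $K$, there are differential operators on $\{r\ge R_*\}$, for some $R_*$, such that
\begin{equation}\label{int}
PU=U(-\Delta+Z)-U_1\Big(\sum_{j\ge1}\Op(w_j\cE_j)\Big)U_2+U_3,
\end{equation}
where the sum is finite and the following holds.
\begin{enumerate}
\item The coefficient $c_\alpha$ of $\partial^\alpha$ satisfies $|c_\alpha|+r|\nabla c_\alpha|\lesssim r^{|\alpha|-\rho/2}$ in $U-1$ and $U_1-1$. It belongs to $S^{|\alpha|}$ in $U_2$, and is $O(r^{|\alpha|-2-K})$ in $U_3$.
\item For all $j$, $w_j\cE_j\in r^{2j-2}m^{-2j}S^0$.
\item For $j\le N$, $\cE_j=\cM_j(u)+\mathcal F_j(u,z)$, where $\mathcal F_j$ is a polynomial in the $r^{|\alpha|}\partial^\alpha(u,z)$ with coefficients in $S^{-c}$, for some $c>0$.
\end{enumerate}
The construction is local, and increasing $K$ changes $\cE_1,\dots,\cE_N$ by elements of $S^{-K}$. It is uniform when $u,z,\delta$ are bounded in $S^0$ and $\inf\delta$ is fixed.
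\end{prop}

\begin{proof}
Let $\Psi(w)$ be the set of operators $\sum c_\alpha(r/m)^{|\alpha|}\partial^\alpha$ with $c_\alpha\in wS^0$. Then $\Psi(w)\Psi(w')\subset\Psi(ww')$, and commutators gain a factor $m^{-1}$. Every expansion below gains a fixed power of $r$ at each step. We truncate them modulo $\Psi(r^{-K'})$, with $K'$ large enough. Put $H_0=-\Delta$.

\emph{Removing the oscillations.} For an integer vector $\nn$, let $\Phi_\nn=\sum n_\iota\lambda_\iota\phi_\iota$. We compute with finite sums $\sum e^{i\Phi_\nn}A_\nn$, graded by $\nn$, where $A_\nn$ is supported in the intersection of the supports of the $\zeta_\iota$ with $n_\iota\ne0$. For $\nn\neq0$, one of the corresponding $\lambda_\iota$ dominates the others by a power of $m$; call it $\lambda_\nn$. Thus $r|\nabla\Phi_\nn|\approx\lambda_\nn$ on this set, for $r$ large.

We solve $PT=T(H_0+E)$, with $T=1+\sum_{\nn\ne0}e^{i\Phi_\nn}t_\nn$ and $E$ non-oscillating. With $Q=P-H_0$, this reads $E=(QT)_0$ and
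$$|\nabla\Phi_\nn|^2t_\nn=-(2\nabla\Phi_\nn\cdot D-i\Delta\Phi_\nn)t_\nn-[H_0,t_\nn]-(QT)_\nn+t_\nn E .$$
On components, $Q$ acts through operators of $\Psi(r^{-2-\rho}m^4)$. After division by $|\nabla\Phi_\nn|^2$, the first two terms gain $m/\lambda_\nn$ and the last two gain $r^{-\rho}m^2$. Iteration gives real operators $T$ and $E$, with $t_\nn\in\Psi(r^{-\rho}m^2)$, $E\in\Psi(r^{-2-s}m^6)$ and $t_\nn1=E1=0$.

Modulo $\Psi(r^{-2-3\rho}m^8)$, the operator $E$ is the sum of $\Op(r^{-s}h^0)$ and, for each $\iota$, of a term quadratic in $a_\iota$. The coefficients of order $d$ of this term are of size $\varepsilon_\iota^2(r/\lambda_\iota)^{d-2}$. Each derivative falling on a non-oscillating coefficient gains $\lambda_\iota^{-1}$. Without these derivatives, its symbol is $-(\varepsilon_\iota a_\iota\zeta_\iota)^2$ times \eqref{sig}, with $q=\lambda_\iota\nabla_x\phi_\iota$; the term $|\hh\xi|^2$ comes from $h^2/2$. For $\iota\in I_j$, the part of order $2j$ is therefore $-w_j(a_\iota^2\sigma_\iota+O(\lambda_\iota^{-1}))$. By \eqref{conc}, the part of order $2j'\ne2j$ is smaller than $w_{j'}$ by a power of $m$.

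\emph{Symmetrization.} Let $S=(T^*T)_0\in1+\Psi(r^{-s}m^4)$. Since $S(H_0+E)=(T^*PT)_0$ is symmetric, so is
$$E'=S^{1/2}(H_0+E)S^{-1/2}-H_0 .$$
Modulo $\Psi(r^{-2-2s}m^{10})$, we have $E'=E+\frac12[S,H_0]$, hence $E'=\frac12(E+E^*)$. By induction on the order, a real symmetric operator which annihilates constants is uniquely a sum $\sum_{j\ge1}\Op(e_j)$. Here $e_j$ is the part of order $2j$ plus derivatives of coefficients of higher order. So the description above applies to the components $e_j$ of $E'$.

\emph{Conjugation.} Let $B$ be the antisymmetric part of $\frac i2\sum_jD^j(rw_j\beta_j)D^{j-1}$. It is real, annihilates constants and lies in $\Psi(r^{-s})$. The $j$-th term of $[B,H_0]$ has principal symbol $-w_j\mathcal L_j\beta_j$. We define the $\cE_j$ by
$$H_0+E'-e^B(H_0+Z)e^{-B}=-\sum\Op(w_j\cE_j).$$
This operator lies in $\Psi(r^{-2})$, which gives (2). The $j$-th terms of $[B,H_0]$ and $Z$ contribute $O(m^{\gamma_{j'}-\gamma_j})$ to $\cE_{j'}$ for $j'<j$. All the terms not yet described lie in $\Psi(r^{-2-3\rho}m^8)$. They contribute $O(r^{-\rho}m^8)$ to $\cE_j$, because $\gamma_j\le2j$. This gives (3). We obtain \eqref{int} and (1) with $U_1=TS^{-1/2}$, $U_2=e^B$ and $U=U_1U_2$.
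\end{proof}

\section{Construction of the metric}\label{s4}

We first solve $\cM(u)=0$. Let $s_j=s+\gamma_j\delta(r)$. The vector field $\xi\cdot\nabla_x$ annihilates $r|\xi_t|$, sends $r$ to $\xi_r$ and sends $\xi_r$ to $|\xi_t|^2/r$. Hence, if $\beta=\sum\xi_r^a\beta^{[a]}(x,\xi_t)$, the coefficient of $\xi_r^{a+1}$ in $\mathcal L_j\beta$ is
\begin{equation}\label{ode}
(r\partial_r+a-s_j)\beta^{[a]}+\nabla_\omega\beta^{[a+1]}+(a+2)|\xi_t|^2\beta^{[a+2]},
\end{equation}
where $\nabla_\omega$ is the symmetrized covariant derivative on the sphere. In particular,
$$\mathcal L_j\beta_j^*=\mathfrak a_j(s_j)\quad\text{for}\quad\beta^*_j=|\xi_t|^{2j-4}\xi_r^3+(3-s)|\xi_t|^{2j-2}\xi_r .$$
For $j\geq2$, let $\varrho_j\in S^0$ be radial functions with values in $[0,1]$, such that $\varrho_2=1$ and $\gamma_j\delta\le\eta_j$ on the support of $\varrho_j$. With $s'_j=s+\varrho_j\gamma_j\delta$, we define $u^0$ and $z$ by
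\begin{equation}\label{base}
a_\iota=a_\iota^*(\omega,s_j'),\qquad\beta_j=\varrho_j\beta_j^*,\qquad z_j=\mathfrak a_j(s'_j)-\mathcal L_j(\varrho_j\beta^*_j).
\end{equation}
In the first layer we take $a_\iota=a_\iota^*(\omega,s)$ and $h^0=\sum a_\iota^2\sigma_\iota$. Then $\cM(u^0)=0$, and $z_j=0$ on any open set where $\varrho_j=1$.

\begin{lemm}\label{corr}
Let the data depend on a large parameter $R$, with uniform bounds, and let $\delta$ take fixed constant values on $[R_0,R]$ and on $[2R,\infty)$. Let $\cE=\cM+\mathcal F$, with $\mathcal F$ as in Proposition~\ref{av}(3), and let $u-u^0\in S^{-c}$. For each $K$ there are $c'>0$ and $v\in S^{-3c/4}$, supported in $r\ge R^{c'}$, such that, uniformly in $R$,
$$\cE(u+v)-(1-\chi_{R/2})\cE(u)\in S^{-K}.$$
\end{lemm}

\begin{proof}
For $v=0$, the left hand side lies in $S^{-c}$ and is supported in $r\ge R/2$. Suppose that, for some $v$, it equals $f\in S^{-b}$ with $b\ge c$, and is supported in $r\ge R_1$, where $R_1$ is at least a positive power of $R$. We solve $d\cM(u^0)v'=-f$ approximately.

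Choose $b'\in[b-c/4,b]$ such that $s_j+b'\notin\mathbb Z$ for all $j\le N$ and both constant values of $\delta$. We cancel the coefficients of $\xi_r^{a+1}$, $a\ge4$, by solving \eqref{ode} for $\beta^{[a]}$ with $a$ decreasing. In the variable $\log r$ and after conjugation by $r^{b'}$, each equation reads $y'+(a-s_j-b')y=f_1$. Its coefficient is nondecreasing, and is constant and non-zero on either side of $[R,2R]$. We integrate from $r=0$ if it is positive, from infinity if it is negative, and from $r=R$ if it changes sign. In each case the Green function decays exponentially, uniformly in $R$. So the solutions are $O(r^{-b'}\min(1,r/R_1)^\eta)$ for some $\eta>0$, with the corresponding bounds on derivatives. Cutting them off at a small power of $R_1$ creates an error in $S^{-b-c}$.

What remains of the $j$-th equation lies in $\mathcal P_j$. We cancel it pointwise by varying the $a_\iota$, and $h^0$ if $j=1$, using Lemma~\ref{cone}(1) and $a_\iota^*>0$. This gives $v'\in S^{-b+c/4}$. The other terms created by $v'$ contain an additional factor in $S^{-3c/4}$. Replacing $v$ by $v+v'$ thus improves $b$ to $b+c/2$, and finitely many steps suffice.
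\end{proof}

We say that $(N,\delta,(\varrho_j),u)$ is of \emph{stage} $k$ if:
\begin{itemize}
\item near infinity $\delta$ is a constant $\delta_k\le1/(k+1)$, with $2N\delta_k\ge k$ and $\gamma_j\delta_k\le\eta_j$ for $j\le k+3$;
\item $\varrho_j=1$ near infinity for $j\le k+2$, and $\varrho_j=0$ for $j\ge k+3$;
\item $u-u^0\in S^{-c}$ for some $c>0$, and $\cE_j\in S^{-k}$ for $j\le N$.
\end{itemize}
The flat metric, with $N=0$ and a small constant $\delta$, is of stage $0$.

\begin{prop}\label{step}
Given data of stage $k$, there are $c'>0$ and, for large $R$, data of stage $k+1$ which are bounded in $S^0$ and define the same metric for $r\le R^{c'}$. For every ball $B$, the new operators satisfy $\|\un_BW(t)\un_B\|\le C\scal t^{1-k}$, with $C$ independent of large $R$, provided the given metric obeys the smallness condition of Lemma~\ref{mourre} strictly.
\end{prop}

\begin{proof}
Choose first $\delta_{k+1}<\delta_k$ and then $N'>\max(N,k+3)$, as required at stage $k+1$. Replace $\delta$ by $\delta+(\delta_{k+1}-\delta_k)\chi_R$, and $\varrho_{k+3}$ by $\chi_R$. This defines new $u^0$ and $z$, with $N'$ layers. Define $u$ by keeping the old difference $u-u^0$ in the old layers and taking $u=u^0$ in the new ones. A tilde will indicate that the components of the new layers are multiplied by $\chi_R$. We apply Lemma~\ref{corr}, with $K=k+1$, to the map
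$$u\mapsto\cM(u)+\mathcal F(\tilde u,\tilde z).$$
The new metric is the one defined by $\tilde u+\tilde v$, and we use $\tilde z$ in \eqref{Z}. These cutoffs are kept at later stages, where they only matter on a fixed compact set.

The true residual $\cE_j$ is the $j$-th component of this map at $u+v$, everywhere if $j\le N$, and for $r\ge2R$ if $j>N$. So the new data are of stage $k+1$.

We claim that $w_j\cE_j$ is bounded in $S^{2j-2-k}$, uniformly in $R$, for all $j$. For $j\le N$ this follows from Lemma~\ref{corr}, since the data were unchanged for $r\le R$ before the correction. For $N<j\le N'$, it follows from Lemma~\ref{corr} when $r\ge2R$. When $r\le2R$, it follows from Proposition~\ref{av}(2), since there $m^{-2j}\lesssim r^{-2N\delta_k}\le r^{-k}$. For $j>N'$, we have $m^{-2j}\le r^{-k-1}$ everywhere.

The decay estimate is trivial if $k=0$. Otherwise let $\ell\le k$ and $\psi_p=U(\chi_{R_*}\psi^0_p)$. In \eqref{Z}, the terms with $j\ge k+3$ annihilate $\chi_{R_*}\psi_p^0$, and the others are supported in a fixed compact set. By \eqref{int}, the $\psi_p$ satisfy the assumptions of Proposition~\ref{crit} with $K=k$, uniformly in $R$. Lemma~\ref{mourre} applies as well, because $(x\cdot\nabla)^jh=O(r^{-\rho})$ uniformly in $R$.
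\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
Starting from $h_0=0$, Proposition~\ref{step} produces $h_k$ of stage $k$, with $h_{k+1}=h_k$ for $r\le r_{k+1}$, where $r_{k+1}$ is as large as we wish. Uniformly in this choice,
$$|\partial^\alpha h_{k+1}|\le C_{k\alpha}\,r^{-\rho-|\alpha|+2|\alpha|\delta_k},\qquad\|\un_{B_k}W_{k+1}(t)\un_{B_k}\|\le C_k\scal t^{1-k},$$
where $B_k=B(0,k)$. We take $r_{k+1}\ge\max(C_k,100k,2r_k)$, with $r_{k+1}^{\delta_k}\ge C_{k\alpha}$ for $|\alpha|\le k$. We also take it so large that $|h_{k+1}|+r|\nabla h_{k+1}|$ stays below a small fixed constant. Since $\delta_k\to0$, the limit $h$ lies in $S^{-\rho'}$ for all $\rho'<\rho$. The metric $g=e^{-h}$ is non-trapping, because $x\cdot\xi$ is an escape function.

The $\iota$-th oscillation in \eqref{ans} contributes a term of size $r^{-2}\varepsilon_\iota\lambda_\iota^2\approx r^{-2-\rho}m^{(j+1)\theta_\iota-\gamma_j/2}$ to the curvature, with a non-zero coefficient since $\hh^\perp_\iota\ne0$. These exponents are distinct and the largest exceeds $3$. The nonlinear terms are $O(r^{-2-s}m^4)$. So $r^{2+\rho}|\Riem|$ is unbounded at each stage $k\ge1$. We choose $r_{k+1}$ beyond a point where it exceeds $k$, and it is then unbounded for $g$.

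Let $r_{k+1}\le10t\le r_{k+2}$. By finite speed of propagation, the propagators of $h$ and $h_{k+1}$ agree on $L^2(B_k)$ up to time $2t$. The cutoff $F$ amounts to a convolution in time with a fixed Schwartz function. Hence $\|\un_{B_k}W(t)\un_{B_k}\|\le10t^{2-k}+O(t^{-\infty})$, with a remainder uniform in $k$. So $P$ has fast decay.

All derivatives of $W(t)$, in time and in space, are $O(\scal t)$. By interpolation we obtain the estimates of the theorem with $F(P)$ inserted. For a non-trapping metric, the contribution of $1-F(P)$ is $O(\scal t^{-\infty})$ by \cite[Section 6]{BB}.
\end{proof}

\section{Multipoles and first order tails}\label{s5}

Let $\cQ^a$ be the set of real operators $-\dv h\nabla+V$ with $h\in S^{-a}$ symmetric and $V\in S^{-2-a}$. An infinitesimal change of coordinates produces
$$Q_X=[-\Delta,X\cdot\nabla+\tfrac12\dv X],\qquad h_X=\nabla X+\nabla X^T,\quad V_X=-\tfrac12\Delta\dv X.$$
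The \emph{linear invariants} of $Q$ are the linearized Riemann tensor of $h$ and the function $V+\frac14\Delta\tr h$. They vanish for $Q_X$. If $H+\Delta\in\cQ^a$, they equal $\Riem(g)$ and $\mathcal V$ modulo $S^{-2-2a}$. If $hx=0$, the linearized Riemann tensor contracted twice with $x$ is a non-zero multiple of
\begin{equation}\label{radial}
r\partial_r(r\partial_r+1)h .
\end{equation}

\begin{lemm}\label{gauge}
For each $b<\rho_*$, there is a change of coordinates, equal to the identity on a given ball and acting unitarily on $L^2(dx)$, after which $H+\Delta\in\cQ^b$. If $1<\rho_*<\infty$, we can arrange that, near infinity,
$$H+\Delta-r^{-2}\qq(r)\in\cQ^{\rho_*+1},$$
where $\qq(r)$ is a real symmetric second order operator on the sphere, with coefficients in $S^{-b}$ for all $b<\rho_*$.
\end{lemm}

\begin{proof}
Let $Q=H+\Delta\in\cQ^a$ and $a<b<\min(2a,\rho_*)$, with $a,b\ne1$. By interpolation, the linear invariants lie in $S^{-2-b}$. Radial integration gives $X\in S^{1-a}$ with $(h-h_X)x=0$ near infinity. By \eqref{radial}, $h-h_X\in S^{-b}$, up to a term $r^{-1}h_1(\omega)$ when $a<1<b$. By homogeneity this term has zero linearized curvature. As the exterior of a ball is simply connected, it is of the form $h_{X'}$ with $X'\in S^{1-a}$, and we add $X'$ to $X$. The second invariant now shows that $Q-Q_X\in\cQ^b$.

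The flow of $X$, cut off far away, transforms $Q$ into $Q-Q_X$ modulo $\cQ^{2a}$. We iterate. For the last assertion, we perform a final step with $2a>\rho_*+1$; there $X$ does not depend on $b$.
\end{proof}

If $\rho_*=\infty$, this lemma allows us to apply Proposition~\ref{crit} for every $K$, with $\psi_p=\chi_{R_0}\psi_p^0$. So $P$ has fast decay. \emph{From now on, we assume that $P$ has fast decay and that $\frac32<\rho_*<\infty$, and we look for a contradiction.}

We use the coordinates of the last assertion of Lemma~\ref{gauge}. We set $s=2\rho_*$, and $\rho<\rho_*$ denotes an irrational number close to $\rho_*$. Let $Q$ be $H+\Delta$ with $h$ and $V$ multiplied by $\chi_{R_0}$, and cut off $\qq$ in the same way. Only finitely many $p$ are used at a time, and $R_0$ is large accordingly. We write $G_\kappa=(-\Delta+\kappa^2)^{-1}$ and $\scal{u,v}=\int uv\,dx$.

Let $\cS^a$ be the space of functions $u(\kappa,x)$, holomorphic in $\re\kappa>0$, such that
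$$|\partial_\kappa^j\partial_x^\alpha u|\lesssim[\kappa]^Cr^{a+j-|\alpha|}\scal{\kappa r}^{-N}\qquad(r\ge R_0,\ j\le J)$$
for all $\alpha$ and $N$, with $C$ depending on them. Here $J$ is an arbitrarily large fixed integer. By \eqref{mult}, $\kappa^j\psi^0_p\in\cS^{2-n-\ell-j}$. Let $\cT^a$ be the space of holomorphic functions $T(\kappa)$ with
$$|\partial^jT|\lesssim[\kappa]^C(1+|\kappa|^{a-j})\scal\kappa^{-N}\qquad(j\le J).$$
For $a\notin\mathbb Z$, integration in $x$ maps $\cS^{-n-a}$ to $\cT^a$.

\begin{lemm}\label{ell}
Let $a\notin\mathbb Z$ and $|a|<J$.
\begin{enumerate}
\item If $f\in\cS^{a-2}$ is smooth, supported in $r\ge R_0$, and contains only harmonics of degree at least $M=M(a,J)$, then $G_\kappa f\in\cS^a$.
\item If $u\in\cS^{a'}$ and $f=(-\Delta+\kappa^2)u\in\cS^{a-2}$, then modulo $\cS^a$, $u$ is a combination with constant coefficients of the $\kappa^j\psi_p^0$ such that $j\geq0$ and $a<2-n-\ell-j\le a'$.
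\end{enumerate}
\end{lemm}

\begin{proof}
(1) Rescale so that $|\kappa|=1$. The dyadic pieces of a function with only high harmonics have many vanishing moments. On such functions, the Fourier transform therefore exchanges the bounds $|\partial^\alpha f|\lesssim r^{b-|\alpha|}\scal r^{-N}$ with symbol bounds of order $-n-b$, as long as $|b|$ is small compared with $M$. The multiplier $(|\xi|^2+\kappa^2)^{-1}$ has order $-2$, with seminorms $O([\kappa]^C)$. For the derivatives in $\kappa$, use $\partial_\kappa G_\kappa=-2\kappa G_\kappa^2$.

(2) By (1), we may assume that $u$ is a multiple of a single $Y_p$, which we omit. Consider the Wronskian
$$v=r^{n-1}(\psi_p^0\partial_ru-u\partial_r\psi^0_p),\qquad\partial_rv=-r^{n-1}\psi_p^0f .$$
We work first in the region $|\kappa|r\le c$, where $\pi_\ell(\kappa r)\ne0$. Integrate $\partial_\kappa^j\partial_rv$ from infinity if $a-\ell+j<0$, and from $R_0$ otherwise. This shows that $v$ obeys the bounds of $\cS^{a-\ell}$ there. So $y=u/\psi_p^0$ has a radial derivative of order $b-1$, where $b=a+\ell+n-2$.

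For $j>-b$, integration from $R_0$ gives $|\partial_\kappa^jy|\lesssim[\kappa]^Cr^{b+j}$. For $j<-b$, the function $\partial^j_\kappa y(0,r)$ is a constant plus $O(r^{b+j})$. By Taylor's formula, $y$ is a polynomial in $\kappa$ of degree less than $-b$, plus a term of order $b$. We subtract the corresponding multipoles from $u$. The result, multiplied by a cutoff to $|\kappa|r\ge c/2$, solves an equation whose right hand side is $|\kappa|^{2-a}$ times a Schwartz function of $|\kappa|x$. This and Cauchy's inequalities give the bounds for $|\kappa|r\ge c$.
\end{proof}

\begin{prop}\label{multi}
For each $p$, there is a solution of $(H+\kappa^2)\psi_p=0$ in $r\ge R_0$ such that $\psi_p':=\psi_p-\psi_p^0\in\cS^{2-n-\ell-\rho}$.
\end{prop}

\begin{proof}
Let $f\in C_0^\infty(\Omega)$. We first show that $u=\cR(\kappa)f\in\cS^{5/2}$. By finite speed of propagation, the $L^2$ norm of $u$ on $|x|\ge r$ is bounded by $C\int_{cr}^\infty te^{-t\re\kappa}dt$. With interior regularity and Cauchy's inequalities, this gives the bounds for $|\kappa|r\ge c$, for any $c>0$.

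Next, $F(H)\cR(\kappa)$ is the Laplace transform of $W(t)$, up to conjugation. By fast decay and ellipticity, each $\partial_\kappa^ju$ is bounded in $C^\infty_{\rm loc}$ for $\kappa$ small. For $b\notin\mathbb Z$ and $v\in C_0^\infty$ supported far enough, we have
$$\sum_{|\alpha|\le2}\|r^{|\alpha|-b-n/2}\partial^\alpha v\|\lesssim\|r^{2-b-n/2}Hv\|,$$
since this holds for $\Delta$ \cite{Mc}. Apply it with $b=j+\frac52$ to $\partial_\kappa^ju$, cut off to $R_1\le r\le c/|\kappa|$. The term $\kappa^2\partial^j_\kappa u$ is absorbed if $c$ is small. The cutoff terms have just been estimated, and the terms $\kappa\partial_\kappa^{j-1}u$ and $\partial_\kappa^{j-2}u$ are handled by induction on $j$. Thus $u\in\cS^{5/2}$.

A Neumann series far away provides a solution of $Hu_p=0$ near infinity, with $u_p-\psi^0_p|_{\kappa=0}\in S^{2-n-\ell-\rho}$. Take $f=H(\chi_{R_1}u_p)$, so that $u|_{\kappa=0}=\chi_{R_1}u_p$. If $u\in\cS^{2-n-d+1/2}$ for an integer $d$, Lemma~\ref{ell} shows that, modulo $\cS^{2-n-d-1/2}$, it is a combination of the $\kappa^j\psi_{p'}^0$ with $j+\ell'=d$. For $d\le\ell$, the terms with $j=0$ are dictated by $u_p$. The others have $\ell'<\ell$. Arguing by induction on $\ell$, we remove them by subtracting multiples of $\kappa^j\psi_{p'}$.

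This yields solutions $\psi_p\in\psi_p^0+\cS^{2-n-\ell-1/2}$ for all $p$. By Lemma~\ref{ell}, $\psi_p-\psi_p^0$ is then a combination of lower order multipoles, modulo $\cS^{2-n-\ell-\rho}$. We remove them in the same way, by decreasing order.
\end{proof}

We decompose perturbations into isotypic components, or \emph{types} $\tau$, under $O(n)$. The \emph{degree} of $\tau$ is the least degree of a spherical harmonic which can occur in the Cartesian components of $(h,V)$. There are finitely many types of bounded degree, and each corresponds to a finite dimensional space of second order operators on the sphere.

\begin{prop}\label{lin}
We have $\scal{Q\psi_p,\psi^0_{p'}}\in\cT^a$ for all $a$, and
\begin{equation}\label{lintail}
\scal{Q\psi^0_p,\psi^0_{p'}}\in\cT^{\nu+\nu'+2\rho}.
\end{equation}
There is $\rho_1\in(\rho_*,\rho_*+1)$ such that each component of $\qq$ has the form $r^{-\rho_*}\qq_\tau+S^{-\rho_1}$, with $\qq_\tau$ independent of $r$. If $\rho_*\notin\mathbb N$, all the $\qq_\tau$ vanish. If $n=3$, a matrix element $(\qq_\tau)_{pp'}$ can be non-zero only if
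\begin{equation}\label{sel}
\ell+\ell'>\rho_*\qquad\text{and}\qquad\Res_{z=0}\big(z^{-1-\rho_*}K_\nu(z)K_{\nu'}(z)\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
The function $(-\Delta+\kappa^2)(\chi_{R_0}\psi_p)+Q\psi_p$ has compact support, and its first term is orthogonal to $\psi^0_{p'}$. This gives the first claim, and \eqref{lintail} follows from Proposition~\ref{multi}.

The function $z^{\nu+\nu'}K_\nu K_{\nu'}$ is $e^{-2z}$ times a polynomial. It is thus obtained by applying a polynomial in $z\partial_z$ to $e^{-2z}$. Integrating by parts, we get
$$\scal{r^{-2}\qq\psi_p^0,\psi^0_{p'}}=\int e^{-2\kappa r}y(r)\frac{dr}r,\qquad y=r^{-\nu-\nu'}L(-r\partial_r)\qq_{pp'} .$$
The polynomial $L$ is determined by the classical formula, valid for $a$ very negative,
\begin{equation}\label{mel}
\begin{aligned}
\int_0^\infty K_\nu K_{\nu'}\frac{dz}{z^{1+a}}&=\frac{2^{-a-3}}{\Gamma(-a)}\prod_{\pm,\pm}\Gamma\Big(\frac{-a\pm\nu\pm\nu'}2\Big)\\
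&=2^{a+\nu+\nu'}\Gamma(-a-\nu-\nu')L(a).
\end{aligned}
\end{equation}
The integers $\nu+\nu'$ and $\nu-\nu'$ have opposite parities. Counting poles, we see that the roots of $L$ are integers. The positive ones are simple and at most $\nu+\nu'-2$. They are the positive integers at which \eqref{mel} has no pole.

If the Laplace transform above lies in $\cT^a$, its $J$-th derivative on the line $\re\kappa=1/R$ shows that $R^ay(R\,\cdot)$ is bounded in some $H^{-C}(1,2)$. Since $y$ is a symbol, interpolation gives $y\in S^{-a'}$ for all $a'<a$. By \eqref{lintail} and Lemma~\ref{gauge}, we obtain $L(-r\partial_r)\qq_{pp'}\in S^{-\rho_1}$ for any $\rho_1<\rho_*+1$. We choose $\rho_1$ so that $(\rho_*,\rho_1]$ contains no integer, and solve this Euler equation. The result follows, since projecting on a type acts separately on each block $(\ell,\ell')$.
\end{proof}

\section{Second order tails: high harmonics}\label{s6}

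We now combine partial waves so as to cancel all the terms which are linear in $Q$. Let $j\ge2$ be an integer with $2j-1<s$, and let $d_0,\dots,d_L$ be real numbers such that
\begin{equation}\label{null}
\sum_\ell d_\ell\,\nu^{2a}=0\quad(0\le a<j),\qquad\sum_\ell d_\ell\,\nu^{2j}=1 .
\end{equation}
Let $\mathfrak m_\ell(a)$ be the meromorphic function \eqref{mel} for $\nu'=\nu$. It satisfies
\begin{equation}\label{rec}
\frac{\mathfrak m_{\ell+1}(a)}{\mathfrak m_\ell(a)}=\frac{a-2\nu}{a+2\nu+2},\qquad\frac{\mathfrak m_\ell(a-2)}{\mathfrak m_\ell(a)}=\frac a{a-1}\Big(\frac{a^2}4-\nu^2\Big).
\end{equation}
Fix an integer $A>s+1$, and let $\mathfrak p$ be a polynomial whose roots are simple and are the integers of $[2-n-2L,A)$. The function $\mathfrak p\mathfrak m_L$ is finite and non-zero at $s$ in the following cases:
\begin{equation}\label{cases}
s\notin\mathbb N;\qquad s\text{ is even};\qquad n=3,\ L=2\text{ and }s\ge5\text{ is odd}.
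\end{equation}
Indeed, in the last two cases $\mathfrak m_L$ has a simple pole at $s$. We assume \eqref{cases} and normalize $\mathfrak p$ by $(\mathfrak p\mathfrak m_L)(s)=1$. By \eqref{rec}, $\mathfrak p_\ell=d_\ell\mathfrak p\mathfrak m_L/\mathfrak m_\ell$ is a polynomial vanishing at the integers of $[-2\nu,A)$. Hence
\begin{equation}\label{fall}
\mathfrak p_\ell(\kappa\partial_\kappa)\,\kappa^{-2\nu}=\sum_{a\ge A}c_a\kappa^{a}\partial_\kappa^{a+2\nu}\qquad\text{(finite sum)}.
\end{equation}
Given functions $T_p(\kappa)$, let $T_\ell$ be their average over the $p$ of degree $\ell$. For $R\ge1$ and $\epsilon>0$ small, set
$$\Theta_R(r)=\frac{r^{s+\epsilon}}{(1+r/R)^{2\epsilon}},\qquad\Lambda_R[T_p]=\int_0^\infty\Theta_R(1/\kappa)\sum_{\ell\le L}\mathfrak p_\ell(\kappa\partial_\kappa)\big(\kappa^{-2\nu}T_\ell\big)\frac{d\kappa}\kappa .$$
By \eqref{fall}, this converges if $T_p\in\cT^{2\nu+a}$ with $a>s-\epsilon$, and it is bounded uniformly in $R$ if $a>s+\epsilon$. We take $2\rho>s-\epsilon$ and $2\epsilon<\rho_1-\rho_*$.

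\begin{lemm}\label{wig}
Let $W^{\alpha\beta}(x)=\Lambda_R[\partial^\alpha\psi^0_p\,\partial^\beta\psi_p^0]$ and $d=|\alpha|+|\beta|$. On $\Ra^n\setminus0$, $W^{\alpha\beta}$ is a symbol of size $\Theta_Rr^{2-n-d}$, uniformly in $R$ and $\epsilon$. It vanishes if $d<2j$. If $d=2j$, then
$$W^{\alpha\beta}=\Theta_R\,r^{2-n-2j}\big(\mathsf M_\omega[(-ik)^\alpha(ik)^\beta]+O(\epsilon)\big),$$
where $\mathsf M_\omega[f]=c\int_{|k|=1}f(k)|k_t|^{s+2-n-2j}dk$ with $c>0$.
\end{lemm}

The integral converges precisely because $s>2j-1$. For $j=2$, this is the condition $\rho_*>3/2$.

\begin{proof}
We have $W^{\alpha\beta}=r^{2-n-d}\int\Theta_R(r/z)f^{\alpha\beta}(z,\omega)\,dz/z$, where $f^{\alpha\beta}$ is $O(z^A)$ at $0$ and decays exponentially. This gives the bounds, and reduces the last formula to the case $\epsilon=0$.

Averaging $\psi^0_p(x)\psi_p^0(x')$ over $p$ produces a zonal function. Its angular derivatives of order $a$ on the diagonal are polynomials in $\nu^2$ of degree at most $a/2$. By Bessel's equation, a product $(z\partial_z)^aK_\nu\,(z\partial_z)^bK_\nu$ is a combination of terms $\nu^{2e}z^{2e'}(z\partial_z)^{e''}K_\nu^2$ with $e+e'\le(a+b)/2$. By \eqref{rec}, the Mellin transform of $f^{\alpha\beta}$ is thus of the form $\mathfrak p\mathfrak m_L\sum d_\ell\pi(\nu^2)$, with $\deg\pi\le d/2$. By \eqref{null} it vanishes if $d<2j$.

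Let $d=2j$ and $\epsilon=0$. Differentiating the identities of order $2j-1$, we see that $(-1)^{|\alpha|}W^{\alpha\beta}$ depends only on $\alpha+\beta$. So the formula holds for some rotation covariant linear form $\mathsf M_\omega$. Applying $(-\Delta_{\mathbb S^{n-1}})^j$ to one factor and using \eqref{null}, we get $\mathsf M_\omega[|k_t|^{2j}]>0$.

For $|\beta|=2j-1$, the field $\nabla\psi^0_p\,\partial^\beta\psi^0_p-\psi_p^0\nabla\partial^\beta\psi^0_p$ is divergence free. Hence so is the tensor $r^{s+2-n-2j}\mathsf M_\omega$. Test this against $\chi_0(r)r^{2j-1-s}k_r^{a-1}|k_t|^{2j-a}$, with $a\ge2$ even and $\chi_0\in C_0^\infty(0,\infty)$. Computing as in \eqref{ode}, we find that the numbers $M_a=\mathsf M_\omega[k_r^a|k_t|^{2j-a}]$ satisfy
$$(s+1-a)M_a=(a-1)M_{a-2}.$$
This determines $\mathsf M_\omega$ up to a factor. The moments $\int_0^\pi\cos^a\theta\sin^{s-a}\theta\,d\theta$ of the stated measure obey the same recursion.
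\end{proof}

Let $Q^>$ be the sum of the components of $Q$ of degree at least $M$. On these types, $\Delta$ is invertible on $\Ra^n\setminus0$ with any power weight whose exponent is small compared with $M$. We can thus define $X$ by $\Delta\dv X=2V^>$ and $\Delta\operatorname{curl}X=-\operatorname{curl}\dv h^>$. Then
$$Q':=Q^>+Q_X=-\dv h'\nabla,\qquad h'=\Delta^{2j}w,\qquad\operatorname{curl}\dv w=0 .$$
Here $w$ belongs to $S^{4j-\rho}$ at infinity, and $X$ and $w$ vanish to high order at the origin. Put
$$\|w\|_a^2=\int\Theta_R\,r^{2a-8j-n}|\nabla^aw|^2dx .$$
These norms are finite, and Poincar\'e's inequality on spheres gives $\|w\|_a\lesssim M^{-1}\|w\|_{a+1}$.

\begin{prop}\label{gard}
If $\epsilon$ is small and $M$ is large, then uniformly in $R$,
$$\Lambda_R\big[\scal{Q^>\psi_p^0,G_\kappa Q^>\psi^0_p}\big]\gtrsim\|w\|_{3j+1}^2 .$$
\end{prop}

\begin{proof}
Write $\psi=\psi_p^0$. We have $G_\kappa Q_X\psi=(X\cdot\nabla+\frac12\dv X)\psi$. Replacing $Q^>$ by $Q'$ therefore adds local terms with at most three derivatives on the two factors $\psi$. By Lemma~\ref{wig}, $\Lambda_R$ annihilates them.

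For a differential operator $b$, we have $(-\Delta+\kappa^2)b\psi=(-\Delta b-2\nabla b\cdot\nabla)\psi$, where $\Delta b$ and $\nabla b$ are taken on the coefficients. Let $Q'_a$ be the part of $Q'$ of order exactly $a$, and define
$$b_0=0,\qquad b_a=(-\Delta)^{-1}(Q'_a+2\nabla b_{a-1}\cdot\nabla)\quad(1\le a\le2j).$$
The coefficients of $b_a$ are constant combinations of the components of $\nabla^{4j-a}w$. With $b=\sum b_a$ and $e=2\nabla b_{2j}\cdot\nabla$, we get $G_\kappa Q'\psi=b\psi+G_\kappa e\psi$. Hence
\begin{equation}\label{split}
\scal{Q'\psi,G_\kappa Q'\psi}=\scal{Q'\psi,b\psi}+\scal{b\psi,e\psi}+\scal{e\psi,G_\kappa e\psi}.
\end{equation}

Let $\kappa>0$, and let $v$ be a radial weight with $|\nabla v|\le Cv/r$. For $M$ large, the energy estimate and Poincar\'e's inequality give $\|r^{-1}vG_\kappa f\|\lesssim\|rvf\|$ on high harmonics, uniformly in $M$. With $\partial_\kappa G_\kappa=-2\kappa G_\kappa^2$, this yields
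$$\big|\kappa^a\partial_\kappa^{a+2\nu}\scal{e\psi,G_\kappa e\psi}\big|\lesssim\int(\kappa r)^a\scal{\kappa r}^{-N}r^{2-4j-n}|\nabla^{2j+1}w|^2dx .$$
By \eqref{fall}, the last term of \eqref{split} contributes $O(\|w\|^2_{2j+1})$.

The other two terms give integrals of $W^{\alpha\beta}$ against quadratic expressions in $w$ with $8j+2-d$ derivatives in total. They vanish for $d<2j$. For $d>2j$, integration by parts bounds them by $C\|w\|_{3j+1}\|w\|_{3j}$. For $d=2j$, we obtain a differential quadratic form. Up to its weight and to $O(\epsilon)$, its principal symbol at frequency $q$ is $\mathsf M_\omega$ applied to the part of degree $2j$ in $k$ of $|\hat h'(k,k+q)|^2/(|q|^2+2k\cdot q)$. This is
$$4^{j-2}|q|^{2-2j}\,\mathsf M_\omega\Big[(k\cdot\hat q)^{2j-4}\big|\hat h'(k,k)-2(k\cdot\hat q)\hat h'(k,\hat q)\big|^2\Big],\qquad\hat h'=|q|^{4j}\hat w .$$
It is positive if $\hat w\ne0$ and $\hat wq$ is parallel to $q$. Adding the weighted integral of $|\nabla^{3j-1}\operatorname{curl}\dv w|^2$, which is zero, makes the symbol positive definite. G\aa rding's inequality on dyadic shells then bounds the form from below by $(c-C\epsilon)\|w\|_{3j+1}^2-C\|w\|^2_{3j}$. For $M$ large, all the lower order terms are absorbed.
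\end{proof}

\begin{prop}\label{nonres}
Assume \eqref{cases} with $j=L=2$. Then the $\qq_\tau$ cannot all vanish.
\end{prop}

\begin{proof}
Suppose they do, so that $Q-Q^>\in\cQ^{\rho_1}$. Let $u_p^>=-G_\kappa Q^>\psi_p^0$. Near infinity, $(-\Delta+\kappa^2)\psi_p'=-Q\psi_p$. By Lemma~\ref{ell},
\begin{equation}\label{dec}
\psi'_p=u_p^>+\sum_{a+\ell'>\ell+\rho}c_{ap'}\kappa^a\psi^0_{p'}\mod\cS^{2-n-\ell-\rho_1}.
\end{equation}
Apply $\Lambda_R$ to $\scal{Q\psi_p,\psi_p^0}$. The result is bounded in $R$ by Proposition~\ref{lin}. The term $\scal{Q\psi_p^0,\psi_p^0}$ contributes $0$, by Lemma~\ref{wig}. By \eqref{lintail}, the multipoles in \eqref{dec} give elements of $\cT^{2\nu+3\rho}$. The remainder in \eqref{dec} and the term $\scal{(Q-Q^>)u_p^>,\psi_p^0}$ give elements of $\cT^{2\nu+a}$ for any $a<\rho+\rho_1$. All these contributions are bounded in $R$.

By Proposition~\ref{gard}, $\|w\|_0$ is therefore bounded as $R\to\infty$, so that $\int r^{s+\epsilon-8j-n}|w|^2dx<\infty$. Since $w$ is a symbol, interpolation gives $h'\in S^{-\rho_*-\epsilon/3}$ at infinity. The linear invariants of $Q$, and then $\Riem(g)$ and $\mathcal V$, are thus $O(r^{-2-\rho_*-\epsilon/3})$. This contradicts the definition of $\rho_*$.
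\end{proof}

\begin{proof}[Proof of Theorem~\ref{rign}]
The case $\rho_*=\infty$ was treated after Lemma~\ref{gauge}. If $2\rho_*\notin\mathbb N$, Propositions~\ref{lin} and~\ref{nonres} contradict each other.
\end{proof}

The same argument proves Theorem~\ref{rig3} when $\rho_*\notin\mathbb N$.

\section{Second order tails: integer exponents}\label{s7}

We now take $n=3$ and $\rho_*=j\ge2$ an integer, and use this value of $j$ in \eqref{null}. We have to prove that all the $\qq_\tau$ vanish. In this section, $\qq$ denotes a finite sum of the $\qq_\tau$.

\subsection{A quadratic inequality}
Let $e_\ell(z)=\sqrt{2z/\pi}K_\nu(z)$, which is $e^{-z}$ times a polynomial in $1/z$. For $\ell,\ell'$ satisfying \eqref{sel}, set
$$f_\pm(z)=z^{-2-j}e_\ell(z)e_{\ell'}(\pm z),\qquad F_\pm(z)=\int_z^\infty f_\pm,\qquad t_{\ell\ell'}=\frac{\Res(f_+F_-)}{\Res(z^{-2-2j}e_\ell^2)} .$$
All residues are taken at $0$. The denominator is non-zero because $\mathfrak m_\ell$ has a pole at $2j$. Since $\Res f_+=0$, both $e^{2z}F_+$ and $F_-$ are Laurent polynomials. Define
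$$\mathfrak b(\qq)=-\sum_{p,p'}\frac{d_\ell}{2\ell+1}\,t_{\ell\ell'}\,\qq_{pp'}^2 .$$

\begin{lemm}\label{ineq}
Let $\qq$ be the sum of the $\qq_\tau$ of degree less than $M$, and let $I_R=\int_1^\infty\Theta_Rr^{-s-1}dr$. For every large $M$, we have $\mathfrak b(\qq)\le0$ and $\|w\|_{3j+1}^2\lesssim I_R$.
\end{lemm}

\begin{proof}
The function $y=\frac12\big(e_{\ell'}(z)F_--e_{\ell'}(-z)F_+\big)$ solves
$$\big(-\partial_z^2+\ell'(\ell'+1)z^{-2}+1\big)y=-z^{-2-j}e_\ell,$$
and $e^zy$ is a Laurent polynomial. By the indicial equation, subtracting a multiple of $e_{\ell'}$ makes $y=O(z^{-\ell-j})$ at $0$. Combining the functions $\qq_{pp'}\kappa^{\ell+j}r^{-1}y(\kappa r)Y_{p'}$, we obtain $u^<_p\in\cS^{-1-\ell-j}$ such that $(-\Delta+\kappa^2)u_p^<=-r^{-2-j}\qq\psi_p^0$.

We repeat the proof of Proposition~\ref{nonres}, with $u_p^>+u_p^<$ in place of $u_p^>$ in \eqref{dec}. The cross terms between $\qq$ and $Q^>$ vanish after averaging over $p$, by Schur's lemma. The only new term is $\scal{\chi_{R_0}r^{-2-j}\qq u_p^<,\psi^0_p}$. It involves the function $z^{-2-j}e_\ell y$, whose residue is
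$$\tfrac12\Res(f_+F_--f_-F_+)=\Res(f_+F_-).$$
So this function differs from $t_{\ell\ell'}z^{-2-2j}e_\ell^2$ by the derivative of $e^{-2z}$ times a Laurent polynomial. After an integration by parts, this difference contributes a function which is meromorphic at $\kappa=0$ and bounded, hence smooth. Moreover $\mathfrak p_\ell\mathfrak m_\ell$ equals $d_\ell$ at $s$, so
$$\mathfrak p_\ell(\kappa\partial_\kappa)\int\chi_{R_0}K_\nu(\kappa r)^2r^{-1-s}dr=d_\ell\kappa^s+O(\kappa^A).$$
The new term thus contributes $-\mathfrak b(\qq)I_R+O(1)$. We get $\mathfrak b(\qq)I_R+c\|w\|_{3j+1}^2\le C$, and $I_R\to\infty$ as $R\to\infty$.
\end{proof}

\subsection{Born amplitudes}
For a differential operator $Q$ with compactly supported coefficients, let $\cA(k',k)=\scal{Qe^{ik\cdot x},e^{-ik'\cdot x}}$. Put $\xi=k'-k$ and $\eta=(k+k')/2$. If $Q=-\dv h\nabla+V$ and $|k|=|k'|$, that is $\eta\perp\xi$, then
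$$\cA=\mathfrak h(\xi)(\eta,\eta)+\mathfrak v(\xi),\qquad\mathfrak h=\hat h|_{\xi^\perp},\quad\mathfrak v=\hat V-\tfrac14\hat h(\xi,\xi).$$
Up to constants, the Fourier transforms of the linear invariants are
\begin{equation}\label{inv}
\mathfrak h(\xi)(\xi\times f,\xi\times f)\quad(f\in\Ra^3),\qquad\mathfrak v-\tfrac14|\xi|^2\tr\mathfrak h .
\end{equation}

Take $u_0\in C_0^\infty(0,\infty)$ with $\int u_0r^{j-1}dr=1$, and set
$$Q_T=u_T(r)r^{-2}\qq,\qquad u_T(r)=\int_1^{e^T}\lambda^{-j-1}u_0(r/\lambda)\,d\lambda .$$
Then $u_T=r^{-j}$ for $C\le r\le e^T/C$. By \eqref{sel}, the amplitude of $u_0r^{-2}\qq$ is $O(|k|^{j+1})$. Its $\mathfrak h$ and $\mathfrak v$ are thus $O(|\xi|^{j-1})$ and $O(|\xi|^{j+1})$ at $0$, and they decay rapidly. So the corresponding integrals over all $\lambda>0$ converge, at a power rate at both ends. They define functions $\mathfrak h$ and $\mathfrak v$, homogeneous of degrees $j-3$ and $j-1$, and an amplitude $\cA_\qq$. If the functions \eqref{inv} are then polynomials, the linear invariants of $r^{-2-j}\qq$ vanish for $x\neq0$, and $\qq=0$ by \eqref{radial}.

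Let $S_\ell,C_\ell$ be the Riccati--Bessel functions, given by $h_\ell^\pm=C_\ell\pm iS_\ell=(\mp i)^\ell e_\ell(\mp ix)$. Let $f=O(x^{-2})$ be an even finite sum of terms $e^{iax}$ times Laurent polynomials, and let $f^+$ be the sum of the terms with $a>0$. Closing the contour gives the finite part
\begin{equation}\label{fp}
\fp\int_0^\infty f\,dx=\pi i\Res f^+ .
\end{equation}
The matrix elements of $\cA_\qq$ are multiples of $\qq_{pp'}\int S_\ell S_{\ell'}x^{-2-j}dx$. If $\ell+\ell'+j$ is even, this vanishes by \eqref{fp} and \eqref{sel}. Each type has a definite parity under $x\mapsto-x$, so $\qq_\tau=0$ for the types of parity $(-1)^j$. From now on, $\ell+\ell'+j$ is odd, and $\mathfrak h$ and $\mathfrak v$ have parity $(-1)^{j+1}$.

We next choose the $d_\ell$. Let $(g_l)$ be a non-zero, nonnegative, finitely supported sequence, indexed by the odd integers $l\ge2j+1$. With $L^{(2j)}_a$ the Laguerre polynomials, let
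$$\varphi_0(z)=(-4)^jz^{2j}e^{-z}\sum_{a\ge0}g_{2j+1+2a}L_a^{(2j)}(2z).$$
Let $\varpi$ be the function on $\Ra^2$ with Fourier transform $\varphi_0(|z|)$. The inverse transform of $|z|^ae^{-|z|}$ is a multiple of $\partial_y^{a+1}(y^2+|\eta|^2)^{-1/2}$ at $y=1$. Therefore $\varpi(\eta)=\scal\eta^{-2j-3}\Pi_0(\scal\eta^{-2})$ for a polynomial $\Pi_0$. Moreover $\varpi$ annihilates the polynomials of degree less than $2j$, and $\int\varpi|\eta|^{2j}d\eta>0$. With $y=|\xi|/2$, define
\begin{equation}\label{S}
\begin{aligned}
\mathfrak S[\cA]&=\fp\int_0^\infty\sigma^{-2j}\iint\Pi_0\big(\tfrac14|\omega-\omega'|^2\big)\cA(\sigma\omega',\sigma\omega)\,d\omega\, d\omega'd\sigma\\
&=\int\frac{d\xi}{|\xi|}\int_{\xi^\perp}y^{-2j-3}\varpi(\eta/y)\,\cA\,d\eta .
\end{aligned}
\end{equation}
We apply this to amplitudes which are restrictions of smooth functions of $(k',k)$ and are $O(\scal k^{2j}\scal\xi^{-\infty})$. To justify the change of variables, replace $\cA$ by its even part minus its Taylor polynomial of degree $2j-2$. This changes neither line, and makes both absolutely convergent.

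Expanding plane waves in spherical harmonics, we find finitely many numbers $d_\ell$ such that
$$\mathfrak S[\cA]=\sum d_\ell t_\ell\int ur^{2j-1}dr$$
for the operator acting as $t_\ell u(r)r^{-2}$ in degree $\ell$. Take $t_\ell=\nu^{2a}$, for which $\cA$ is a polynomial of degree $2a$ in $\eta$. The second line of \eqref{S} vanishes if $a<j$. If $a=j$, it is a positive multiple of $\iint ur^{-2}|x\times\theta|^{2j-1}dx\,d\theta$. So \eqref{null} holds after multiplying $(g_l)$ by a positive constant.

\begin{lemm}\label{born}
Let $\cA_T^{(2)}=\scal{G^{\rm pv}Q_Te^{ik\cdot x},Q_Te^{-ik'\cdot x}}$, where $G^{\rm pv}$ is the principal value inverse of $-\Delta-|k|^2$. Then $T^{-1}\mathfrak S[\cA^{(2)}_T]\to\mathfrak b(\qq)$ as $T\to\infty$.
\end{lemm}

\begin{proof}
The radial Green function is $\sigma^{-1}S_{\ell'}(\sigma r)C_{\ell'}(\sigma r')$ for $r<r'$. Thus
$$\mathfrak S[\cA^{(2)}_T]=\sum_{p,p'}\frac{d_\ell\,\qq_{pp'}^2}{(2\ell+1)N_\ell}\,2\iint_{r<r'}\frac{u_T(r)u_T(r')}{(rr')^2}\mathcal K(r,r')\,dr\,dr',$$
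where $N_\ell=\fp\int S_\ell^2x^{-2-2j}dx$ and
$$\mathcal K(r,r')=\fp\int_0^\infty\sigma^{-2j-3}(S_\ell S_{\ell'})(\sigma r)(S_\ell C_{\ell'})(\sigma r')\,d\sigma .$$
This kernel is homogeneous of degree $2j+2$, and $\mathcal K(r,1)=O(r^{j+3})$ by \eqref{sel}. Twice the double integral, divided by $T$, therefore tends to $2\int_0^1r^{-2-j}\mathcal K(r,1)dr$. After an integration by parts, whose boundary term is odd and has no finite part, this equals
$$N_{\ell\ell'}=2\fp\int_0^\infty x^{-2-j}S_\ell S_{\ell'}(x)\int_x^\infty x'^{-2-j}S_\ell C_{\ell'}(x')\,dx'dx .$$
Let $v_{\pm\pm}=x^{-2-j}h_\ell^\pm h_{\ell'}^\pm$ and $V_{\pm\pm}=\int_x^\infty v_{\pm\pm}$. The pairing $\Res(vV')$ is antisymmetric in $v,v'$. Using this in \eqref{fp}, we find
$$N_{\ell\ell'}=-\frac\pi4\Res(v_{++}V_{+-}),\qquad N_\ell=-\frac{\pi i}4\Res\big(x^{-2-2j}(h_\ell^+)^2\big).$$
The substitution $x=iz$ gives $N_{\ell\ell'}/N_\ell=-t_{\ell\ell'}$.
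\end{proof}

\subsection{Reduction to great circles}
Let $\Pi$ be a plane through the origin, with unit normal $e$ and unit vectors $e(\theta)$. The kernels
$$i\sin\Big(\frac{\theta'-\theta}2\Big)\,\cA_\qq\big(e(\theta')+te,\,e(\theta)+te\big)=\mathsf X+t\mathsf Z+t^2\mathsf Y$$
define self-adjoint operators on antiperiodic functions of $\theta$. For odd $l\geq1$, let $X_l=\mathsf Xe^{\pm il\theta/2}$, with the $L^2$ norm in the angle, the plane and the sign. Define $Y_l$ and $Z_l$ similarly. Different types are orthogonal for these norms. Put $\pi^{(a)}_l=\prod_{b=1}^a(l^2-(2b-1)^2)$.

\begin{prop}\label{circ}
For some $c>0$,
\begin{equation}\label{form}
\mathfrak b(\qq)=c\sum_l\Big(w^0_l\|X_l\|^2+w_l^1\big(\|Z_l\|^2+2\re(X_l,Y_l)\big)+w^2_l\|Y_l\|^2\Big).
\end{equation}
Here $w_l^a=\pi_l^{(j-a)}g_l^a$ and $g^0=g$. With $b=2j-1$, the finitely supported sequences $g^1,g^2$ are given by
\begin{equation}\label{grec}
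\begin{aligned}
g^1_l-g^1_{l+2}&=(l-b)g^0_l+(l+2+b)g^0_{l+2}&&(l\ge b),\\
g^2_l-g_{l+2}^2&=3(l+2-b)g_l^1+3(l+b)g^1_{l+2}&&(l\ge b-2).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
With $q_1+q_2=\xi$, we have
$$\cA_T^{(2)}=(2\pi)^{-3}\,{\rm p.v.}\!\int\frac{N\,dq_1}{2\eta\cdot q_1-q_1\cdot q_2},\qquad N=\cA_T(k',k+q_1)\cA_T(k+q_1,k).$$
Fix $q_1,q_2$, spanning a plane $\Pi$ and making an angle $\gamma\in(0,\pi)$. Use coordinates $(\eta_1,\eta_2)$ on $\xi^\perp$, with $\eta_2$ normal to $\Pi$. The denominator is $y^{-1}|q_1\times q_2|(\eta_1-y\cot\gamma)$. The numerator is a polynomial of degree $4$ in $\eta$, and $\varpi$ annihilates cubic polynomials. So we may replace $N$ by its restriction $\sum N_a\eta_2^a$ to the line where the denominator vanishes. Odd powers of $\eta_2$ do not contribute. For $a\le2$,
$$-{\rm p.v.}\!\int\frac{\varpi(\eta)\eta_2^{2a}}{\eta_1-v}d\eta=\Psi_a(v):=\int_0^\infty\sin(vz)\varphi_a(z)dz,\qquad\varphi_{a+1}=-(2a+1)\frac{\varphi_a'}z .$$
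These functions are bounded, which allows us to integrate in $\eta$ first.

The Laplace transform of $z^{2j}L_a^{(2j)}(2z)$ at $\lambda$ is $\frac{(2j+a)!}{a!}(\lambda-2)^a\lambda^{-2j-a-1}$. Take $\lambda=1-i\cot\gamma$, and note that $\varphi_a$ is $z^{2(j-a)}e^{-z}$ times a polynomial. We get
$$\Psi_a(\cot\gamma)=(\sin\gamma)^{2(j-a)+1}W_a(\gamma),\qquad W_a=\sum_{l>2(j-a)}w_l^a\cos l\gamma,$$
with $w^0_l=\pi^{(j)}_lg_l$. The identity $\Psi'_{a+1}=-(2a+1)v\Psi_a$ becomes
$$\sin\gamma\,W_{a+1}'+(2j-2a-1)\cos\gamma\,W_{a+1}=(2a+1)\cos\gamma\,W_a .$$
Comparing the coefficients of $\cos(l+1)\gamma$ gives \eqref{grec}.

On the line where the denominator vanishes, the points $k$, $k+q_1$, $k'$ can be written as $\varrho e(\theta_a)+\eta_2e$, $a=0,1,2$, with $\varrho=y/\sin\gamma$. The Blaschke--Petkantschin formulas \cite[Chapter 7]{SW} give
$$dq_1dq_2=c|q_1\times q_2|^2\varrho\,d\varrho\,d\theta_0d\theta_1d\theta_2\,d\Pi .$$
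Put $s_a=\sin\frac12(\theta_a-\theta_{a-1})$. Then $|q_1\times q_2|=4y\varrho|s_1s_2|$, and we obtain
$$\mathfrak S[\cA_T^{(2)}]=-c\int\varrho^{1-2j}|s_1s_2|\sum_{a\le2}\varrho^{2a}N_{2a}W_a(\gamma)\,d\varrho\,d\theta_0d\theta_1d\theta_2\,d\Pi .$$
For $l$ odd, $|s_1s_2|\cos l\gamma=s_1s_2\cos\frac l2(\theta_2-\theta_0)$. For $e^{-T}\ll\varrho\ll1$, the amplitude $\cA_T$ may be replaced by $\cA_\qq$, which is homogeneous of degree $j-1$. The other values of $\varrho$ contribute $o(T)$. With $t=\eta_2/\varrho$, the function $-\varrho^{2-2j}s_1s_2N$ is then the product of two kernels of $\mathsf X+t\mathsf Z+t^2\mathsf Y$. The angular integrals give the coefficients of $1,t^2,t^4$ in $\|X_l+tZ_l+t^2Y_l\|^2$. We conclude by Lemma~\ref{born}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{rig3}]
Put $\delta=(\theta'-\theta)/2$ and $\phi=(\theta+\theta')/2$, and evaluate $\mathfrak h$ and $\mathfrak v$ at $e(\phi+\frac\pi2)$. By homogeneity and parity, up to a common constant,
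\begin{equation}\label{ker}
\mathsf Y=\sin^{j-2}\!\delta\ \mathfrak h(e,e),\qquad\mathsf X=\sin^{j-2}\!\delta\,\big(\cos^2\!\delta\ \mathfrak h(e(\phi),e(\phi))+4\sin^2\!\delta\ \mathfrak v\big).
\end{equation}

\emph{Step 1: $\sum_\tau\|X_b(\qq_\tau)\|^2<\infty$.} Let $\tau$ have large degree $d$. The component of $w$ of type $\tau$ is a homogeneous term $w_\tau$ of degree $3j$, plus lower order terms at infinity. By Lemma~\ref{ineq}, the numbers $c_\tau=\|\nabla^{3j+1}w_\tau\|^2_{L^2(\mathbb S^2)}$ are summable. The tensor $h'_\tau=\Delta^{2j}w_\tau$ has squared norm $O(d^{2j-2}c_\tau)$ on the sphere. It has the same linear invariants as $r^{-2-j}\qq_\tau$, so $\mathfrak h$ and $\mathfrak v$ are given by components of its Fourier transform.

On functions homogeneous of degree $-j$, the Fourier transform multiplies harmonics of degree $d$ by $O(d^{3/2-j})$. By \eqref{ker}, $X_b$ involves only a bounded set of Fourier modes on each great circle. For a normalized harmonic of degree $d$, the mean square of a fixed mode over all great circles is a multiple of the corresponding Fourier coefficient of the Legendre function $P_d(\cos\theta)$, which is $O(1/d)$. Thus $\|X_b(\qq_\tau)\|^2\lesssim c_\tau$.

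\emph{Step 2: choice of the weights.} The $l$-th term of \eqref{form} is positive definite if $l\ge b+2$, the weights are positive, and $(w^1_l)^2<w_l^0w^2_l$. The last condition reads
\begin{equation}\label{pd}
\big(l^2-(b-2)^2\big)(g_l^1)^2<(l^2-b^2)\,g^0_lg^2_l .
\end{equation}
First take $g_l=\un_{l\le K}$, with $K$ odd. Then $g^1_l=K-b+\frac12(K^2-l^2)$ for $b\le l\le K$, and $g_K^2\ge3(g_K^1)^2$. For $l<K$,
$$(g^1_l)^2-(g_{l+2}^1)^2=(2l+2)(g_l^1+g^1_{l+2}),\qquad g^2_l-g^2_{l+2}\ge3(l-b)(g_l^1+g^1_{l+2}).$$
So there is an odd $l_1>b$, independent of $K$, such that $g^2_l\ge\frac54(g^1_l)^2$ and \eqref{pd} holds for $l_1\le l\le K$. For fixed $l$, we also have $g^1_l\lesssim K^2$ and $g_l^2\gtrsim K^4$.

Now take $g_l=\un_{l\le l_1}+K^{-3}\un_{l\le K}$. For $l\le l_1$, we have $g^0_l\ge1$, $g^1_l=O(1)$ and $g_l^2\gtrsim K$. For $K$ large, all the terms of \eqref{form} with $b+2\le l\le K$ are therefore positive definite. The term $l=b-2$ is a positive multiple of $\|Y_{b-2}\|^2$. By Lemma~\ref{ineq}, for all large $M$,
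$$cK\|Y_b\|^2\le C\|X_b\|\,\|Y_b\| .$$
By Step 1, $\|X_b\|$ is bounded independently of $M$. Letting $K\to\infty$, we get $Y_b(\qq_\tau)=0$ for every $\tau$. All the terms of \eqref{form} are now nonnegative, so they vanish. For every $\tau$,
$$Y_l=0\quad(l\ge2j-3),\qquad X_l=0\quad(l\ge2j+1).$$

\emph{Step 3: conclusion.} By \eqref{ker}, the Fourier mode $a\ge0$ of $\mathfrak h(e,e)$ occurs in $Y_{a+j-2}$. So on each great circle, $\mathfrak h(e,e)$ has no modes of order $j-1$ or more. Let $f$ be a unit vector. The function $\mathfrak h(\xi)(\xi\times f,\xi\times f)$ then has no modes of order $j+1$ or more on the great circles through $f$.

On the sphere, this function is a finite sum of harmonics whose degrees have the parity of $j-1$. If the top degree exceeded $j-1$, the top harmonic polynomial would vanish at $f+if'$ for all unit $f'\perp f$. It would then vanish on the complex null cone, hence identically. So this function, homogeneous of degree $j-1$, is a polynomial. Thus the linearized curvature of $r^{-2-j}\qq_\tau$ vanishes, and by \eqref{radial} so does its second order part. Hence $\mathfrak h=0$. The same argument applied to $\mathsf X$ shows that $\mathfrak v$ is a polynomial. Therefore $\qq_\tau=0$ for every $\tau$, which contradicts Proposition~\ref{nonres}.
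\end{proof}

\appendix
\section{Proof of Lemma~\ref{cone}}\label{app}

Fix $\omega$ and $j\ge2$. Let $\mathcal C$ be the convex cone generated by the $\sigma_j(q,\hh)$. It is invariant under the group $O(n-1)$ fixing $\omega$. We show that $\mathfrak a_j(s)$ is interior to $\mathcal C$ in $\mathcal P_j(\omega)$.

Take orthonormal vectors $e_1,e_2\perp\omega$, with $q=e_1$, and let $\hh^\perp$ be a form on the span of $\omega$ and $e_2$. The quadratic forms which are squared in $\sigma_j$ then fill the span of
$$A=\xi_r^2-\xi_2^2,\qquad B=\xi_r\xi_2,\qquad C=\xi_1^2+\xi_2^2 .$$
Write $(\xi_1,\xi_2)=t(\cos\phi,\sin\phi)$ and $a=2j-4$. The span of $\mathcal C$ contains each Fourier mode $l$ of $\xi_1^a$ times a product of two of these forms. The function $\cos^a\phi$ contains all even modes $|l|\le a$, and $\cos^a\phi\sin\phi$ all odd modes $|l|\le a+1$. We obtain successively the monomials $\xi_r^bt^{2j-b}e^{il\phi}$, $l\equiv b\bmod2$, listed below.
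\begin{center}
\begin{tabular}{|c|c|c|}
\hline
product & from the lower modes & from the top mode\\ \hline
$C^2$ & $b=0$, $|l|\le a$ & \\ \hline
$AC$ & $b=2$, $|l|\le a$ & $b=0$, $|l|=a+2$\\ \hline
$B^2$ & & $b=2$, $|l|=a+2$\\ \hline
$A^2$ & $b=4$, $|l|\le a$ & $b=0$, $|l|=a+4$\\ \hline
$BC$ & $b=1$, $|l|\le a+1$ & \\ \hline
$AB$ & $b=3$, $|l|\le a+1$ & $b=1$, $|l|=a+3$\\ \hline
\end{tabular}
\end{center}
These span the elements of $\mathcal P_j(\omega)$ which depend only on $\xi_r,\xi_1,\xi_2$. Their rotations span $\mathcal P_j(\omega)$, so $\mathcal C$ has non-empty interior. By averaging, it has an invariant interior point.

Up to positive factors, the averages of $\xi_1^aA^2$, $\xi_1^aB^2$ and $\xi_1^aC^2$ are $|\xi_t|^a$ times
$$\xi_r^4-c_1\xi_r^2|\xi_t|^2+c_2|\xi_t|^4,\qquad\xi_r^2|\xi_t|^2,\qquad|\xi_t|^4,$$
with $c_1>0$ and $0<c_2<1$. They form a basis of the invariant elements of $\mathcal P_j(\omega)$. Since $3-s>0$ and $3+(3-s)(1-s)>0$, the polynomial $\mathfrak a_j(s)$ has positive coordinates in this basis. It thus stays in $\mathcal C$ after subtraction of a small multiple of the invariant interior point, so it is interior.

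Consequently $\mathfrak a_j(s)$ is a combination with positive coefficients of finitely many $\sigma_j(q,\hh)$ which span $\mathcal P_j(\omega)$. Extend these polarizations to nearby points $\omega'$, using the phases $q\cdot\omega'$. Both properties persist in a neighborhood of $\omega$, for $s'$ near $s$, with smooth coefficients. A partition of unity $\sum\zeta^2=1$ on the sphere concludes the proof for $j\ge2$.

For $j=1$, we have $\tr\sigma_1=(\tr\hh^\perp)^2-|\hh^\perp|^2$. This takes both signs, and we conclude in the same way. \qed

\end{document}
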